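\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\rSol}{\widetilde{\operatorname{Sol}}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
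\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Gevrey solutions of the hypergeometric system associated with a matrix
of real or complex exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Gevrey slopes, along a coordinate hyperplane, of the
Gelfand--Graev hypergeometric system of an arbitrary complex matrix. For real
matrices we describe the irregularity complex, at every point, in terms of the
faces of a polytope.
\end{abstract}

\section*{Introduction}

We compute the Gevrey irregularity of hypergeometric systems whose exponents
need not be integers. The starting point is the theorem of
M.C.~Fern\'andez-Fern\'andez and F.J.~Castro-Jim\'enez \cite{FC} on affine
monomial curves. We extend it to real matrices with any number of rows, and we
find all the slopes for complex matrices.

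Let $A=(a_{ji})$ be a complex $d\times n$ matrix of rank $d$, with columns
$a_1,\dots,a_n$. I.M.~Gelfand and M.I.~Graev \cite{GG} attach to $A$ the
\emph{GG-system}
\begin{equation}\label{GG}
\frac{\partial F}{\partial x_i}(\beta,x)=F(\beta-a_i,x)\quad(1\le i\le n),
\qquad \sum_{i=1}^n a_{ji}x_i\frac{\partial F}{\partial x_i}=\beta_jF
\quad(1\le j\le d)
\end{equation}
for a function of $(\beta,x)\in\CC^d\times\CC^n$. If $A$ is an integer matrix,
then $F(\beta_0,\cdot)$ solves the GKZ system $M_A(\beta_0)$ for each
$\beta_0$. For other matrices there may be no toric equations, and the shifts
in $\beta$ take their place. The paper \cite{GG} constructs $\Gamma$--series
solutions of \eqref{GG} and gives a sufficient condition for their
convergence. See also \cite{AI}.

For a holonomic module and a smooth hypersurface $Y$, the failure of
convergence is measured by Z.~Mebkhout's complex $\Irr^{(s)}_Y$ of solutions
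in Gevrey series of order $s$ modulo convergent series \cite{Meb}. It jumps at
finitely many rational values of $s$, the slopes \cite{Lau,LM}. Let
$Y=(x_n=0)$, $Z=(x_{n-1}=0)$, and let $0<a_1<\dots<a_n$ be integers with
greatest common divisor $1$. The main theorem of \cite{FC} says that
$\Irr_Y^{(s)}(M_A(\beta_0))$ vanishes for $s<a_n/a_{n-1}$. For
$s\ge a_n/a_{n-1}$ it is a sheaf in degree $0$, with zero stalks on $Y\cap Z$
and stalks of dimension $a_{n-1}$ elsewhere.

For pointed integer matrices with several rows, M.~Schulze and U.~Walther
found the slopes \cite{SW1}. Fern\'andez-Fern\'andez removed pointedness in
the case of hyperplanes and constructed Gevrey solutions at generic points
\cite{F}. The dependence of the generic dimension on $\beta_0$ is studied by
C.~Berkesch and Fern\'andez-Fern\'andez \cite{BF} and by S.~Tan \cite{Tan}.
These works use holonomic $\mathcal D$--modules, and so require integer
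exponents. We know of no earlier determination of the slopes or of the
irregularity complex of \eqref{GG} for non-integer matrices.

We prove three theorems. Put $h(z)=\max(0,\Re\langle a_1,z\rangle,\dots,
\Re\langle a_{n-1},z\rangle)$. For every complex $A$, the slopes of \eqref{GG}
along $Y$ are exactly the numbers $\Re\langle a_n,w\rangle>1$, where $h(w)=1$
and the columns attaining this maximum span $\CC^d$
(Theorem~\ref{slopes}). Slopes can be irrational, and they can fill intervals.
For every real $A$, the irregularity complex is an iterated extension of
reduced solution complexes of the systems attached to an explicit list of
faces, and its cohomology vanishes in degrees $\ge d$ (Theorem~\ref{real}).
For real $0<a_1<\dots<a_n$ the statement of \cite{FC} holds with
$\CC^{a_{n-1}}$ replaced by the space of entire functions of period $a_{n-1}$
(Theorem~\ref{curve}). Specializing $\beta$ gives back the theorem of
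\cite{FC}.

Sections \ref{s1} and \ref{s2} contain the definitions. Section \ref{s3}
replaces the Gevrey solution complex by a complex of differential forms that
can be cut along polyhedral cones. Sections \ref{s4}, \ref{s5} and \ref{s6}
treat complex matrices, real matrices and curves, in this order.

The method of Section \ref{s3} is that of the fundamental principle of
Ehrenpreis \cite{Ehr}, in H\"ormander's $L^2$ form. The Laplace integrals and
the loop contours that we use appear in \cite{GG}. For integer matrices, rapid
decay cycles are used in \cite{ET} and are related to Gevrey solutions in
\cite{CG}. Faces that span $\CC^d$ over $\CC$ also govern Kazarnovskii's
theory of exponential sums \cite{Kaz}.

\section{Gevrey series with a parameter}\label{s1}

Let $X=\CC^n$ with $n\ge2$, let $Y=(x_n=0)$ and write
$x'=(x_1,\dots,x_{n-1})$. We write $\ii=\sqrt{-1}$ and $\langle\,,\rangle$ for
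the standard bilinear form. On a complex manifold $M$, let $\cF_M$ be the
sheaf $U\mapsto\cO(\CC^d\times U)$, the variable in $\CC^d$ being $\beta$.

\begin{definition}
Let $\cF(\infty)$ be the sheaf $U\mapsto\cF_Y(U)[[x_n]]$ on $Y$. For
$1\le s<\infty$, a germ $F=\sum_kF_k(\beta,x')x_n^k$ at $p\in Y$ belongs to
the subsheaf $\cF(s)$ if
$$\rho_s(F)=\sum_{k\ge0}\frac{F_k\,x_n^k}{k!^{\,s-1}}$$
converges to a holomorphic function on $\CC^d\times U$ for some neighbourhood
$U$ of $p$ in $X$.
\end{definition}

No growth condition in $\beta$ is imposed. Without the variable $\beta$, the
same definition gives the usual Gevrey sheaves. Their quotients by
$\cO_{X|Y}$ are the sheaves $\cQ_Y(s)$ of \cite{Meb}.

\section{Irregularity complex and slopes}\label{s2}

Put $T_iF(\beta,x)=F(\beta-a_i,x)$ and
$$D_i=\partial_i-T_i\quad(1\le i\le n),\qquad
L_j=\sum_{i=1}^na_{ji}x_iT_i-\beta_j\quad(1\le j\le d).$$
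These $n+d$ operators commute, because $[T_i,\beta_j]=-a_{ji}T_i$. Their common
kernel is the space of solutions of \eqref{GG}. For a sheaf $\cF$ on which
they act, let $\Sol(A;\cF)$ be their Koszul complex, in degrees $0,\dots,n+d$.
We denote by $\kappa_j$ the exterior generator corresponding to $L_j$. Up to
isomorphism, the complex is unchanged by linear changes of the coordinates
$\beta$.

\begin{definition}
For $1\le s<s'\le\infty$ put
$$\Irr^{(s)}_Y(A)=\Sol\big(A;\cF(s)/\cF(1)\big),\qquad
\Irr^{(s,s']}_Y(A)=\Sol\big(A;\cF(s')/\cF(s)\big),$$
the first formula being used for $s=\infty$ as well. A real number $s'>1$ is a
\emph{slope} if $\Irr^{(s,s']}_Y(A)$ is non-acyclic for all $s\in[1,s')$.
\end{definition}

Proposition \ref{special} relates this definition to Mebkhout's.

Let $V=\CC^d$, with coordinate $z$, and put
$$\ell_i(z)=\Re\langle a_i,z\rangle,\qquad \ell_0=0,\qquad
h=\max_{0\le i<n}\ell_i,\qquad I(z)=\{0\le i<n:\ell_i(z)=h(z)\}.$$
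A \emph{face} is a set $\sigma$ of the form $I(z)$. The faces correspond to the
nonempty faces of the polytope $\Delta=\operatorname{conv}(0,a_1,\dots,a_{n-1})$
in $\CC^d$. The relatively open convex cones $N_\sigma=\{z:I(z)=\sigma\}$
partition $V$. With $a_0=0$, let $\CC\sigma$ be the complex span of the $a_i$,
$i\in\sigma$, and put
$$K_\sigma=\{v\in V:\langle a_i,v\rangle=0\text{ for }i\in\sigma\}.$$
We say that $\sigma$ is \emph{spanning} if $\CC\sigma=\CC^d$, and
\emph{admissible} if
\begin{equation}\label{adm}
a_n\in\CC\sigma+\RR_{>0}a_1+\dots+\RR_{>0}a_{n-1}.
\end{equation}
Finally, we define
$$\Sigma(A)=\{\ell_n(w):\ h(w)=1,\ I(w)\text{ is spanning}\}\cap(1,\infty).$$
This is a finite union of points and intervals, closed in $(1,\infty)$, since
it comes from linear images of finitely many polyhedra.

\section{Hypergeometric systems and Laplace integrals}\label{s3}

In this section $A$ may have any rank.

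\subsection{The Laplace transform}

For $p\in Y$ put $f_p(z)=\sum_{i<n}p_ie^{\langle a_i,z\rangle}$. Put
$h_s=\max(h,\ell_n/s)$ and $h_\infty=h$. A smooth form $\omega$ on an open set
$W\subset V$ is \emph{$(p,s)$-small} if there is $\epsilon>0$ such that
$$\sup_W\ |\partial^\alpha\omega|\,
\exp\big(\Re f_p+\epsilon e^{h_s}+k|z|\big)<\infty$$
for all $k$ and all real derivatives $\partial^\alpha$. This is an open
condition on $p$, since $|f_q-f_p|\le C|q-p|e^h$. So the $(p,s)$-small forms on
$V$ are the stalks of a complex of sheaves $\cS(s)$ on $Y$, with the exterior
derivative as differential. These complexes increase with $s$.

For a $(p,s)$-small function $\phi$ on $V$, set
$$\cL\phi=\sum_{k\ge0}\frac{x_n^k}{k!}\int_V
e^{f_{x'}(z)+\langle ka_n-\beta,z\rangle}\phi(z)\,d\mathrm{vol}(z).$$
Then $D_i\cL\phi=0$. Integration by parts gives
$\cL(\partial\phi/\partial\bar z_j)=0$ and
$\cL(\partial\phi/\partial z_j)=-L_j\cL\phi$. Send
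$\phi\,dz_J\wedge d\bar z_1\wedge\dots\wedge d\bar z_d$ to
$\pm(\cL\phi)\kappa_J$, and send forms of other types to $0$. With suitable
signs this is a morphism of complexes, compatible with the inclusions in $s$.

\begin{proposition}\label{laplace}
For $1\le s\le\infty$, the transform $\cL$ induces a quasi-isomorphism
$\cS(s)[d]\to\Sol(A;\cF(s))$. Setting $x_n=0$ gives a quasi-isomorphism
$\cS(\infty)[d]\to\Sol(A';\cF_Y)$, where $A'=(a_1\cdots a_{n-1})$.
\end{proposition}

We use two classical facts.
\begin{itemize}
\item[(H)] Let $\varphi$ be plurisubharmonic on $\CC^N$ and let $\theta$ be a
$\bar\partial$-closed $(0,q)$-form, $q\ge1$. If
$\int|\theta|^2e^{-\varphi}<\infty$, then $\theta=\bar\partial v$ with
$\int|v|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int|\theta|^2e^{-\varphi}$
\cite[Th.~4.4.2]{Hor}.
\item[(D)] A complex of Fr\'echet spaces is exact if its transpose is exact.
This follows from the closed range and Hahn--Banach theorems
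\cite[\S26]{MV}.
\end{itemize}

\begin{proof}
Filter by holomorphic degree. It is then enough to show that $\cL$ takes
values in $\cF(s)_p$ and that
\begin{equation}\label{res}
0\to\cS(s)^{0,0}_p\xrightarrow{\bar\partial}\cdots\xrightarrow{\bar\partial}
\cS(s)_p^{0,d}\xrightarrow{\cL}\Kos\big(D_1,\dots,D_n;\cF(s)_p\big)
\end{equation}
is exact at every place, the last term standing for the whole Koszul complex.
On $\cF(\infty)$ the operator $D_n$ is surjective, and setting $x_n=0$
identifies its kernel with $\cF_Y$. So the case $s=\infty$, and the second
assertion, follow from the argument below with the last column deleted.

Assume $s<\infty$. Put $s_n=s$ and $s_i=1$ for $i<n$. Multiplying forms by
$e^{f_p}$ and translating $x$, we may assume $p=0$.

\emph{Step 1. The transposed complex.} Fix $\epsilon>0$. For $k>0$ and
$0<\delta<\epsilon$ put
$$\varphi_{k,\delta}(z,\xi)=k\sum_j|z_j|+\delta\sum_i|\xi_i|^{1/s_i}.$$
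For $0\le m\le n$, let $\varphi^m_{k,\delta}(z,\xi_1,\dots,\xi_m)$ be obtained
by substituting $\xi_i=e^{\langle a_i,z\rangle}$ for $i>m$. We call these
plurisubharmonic functions \emph{weights}. Suppose that we add a multiple of
$\log(1+|(z,\xi)|)$ to a weight and take the supremum over balls of a
sufficiently small fixed radius. The result is bounded by another weight plus
a constant. In particular, weighted $L^2$ bounds and weighted pointwise bounds
on entire functions are equivalent, up to a change of weight.

Let $E_m$ be the space of entire functions that are $O(e^\varphi)$ for some
weight $\varphi=\varphi^m_{k,\delta}$. Let $S_\epsilon$ be the Fr\'echet space
of smooth functions on $V$ whose derivatives are all $O(e^{-\varphi})$ for
every weight $\varphi=\varphi^0_{k,\delta}$. Test functions are dense in
$S_\epsilon$, so its dual $S'_\epsilon$ is a space of distributions. Let
$F_\epsilon$ be the Fr\'echet space of series $F$ such that $\rho_s(F)$ is
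holomorphic on $\CC^d\times\{|x_i|<(\epsilon/s_i)^{s_i}\}$. The sequence
\eqref{res} is the union over $\epsilon$ of the sequences formed with
$S_\epsilon$ and $F_\epsilon$.

Write $F=\sum F_{\gamma\alpha}(-\beta)^\gamma x^\alpha/(\gamma!\,\alpha!)$. By
Stirling's formula, $F_\epsilon$ is defined by the norms
$\sum|F_{\gamma\alpha}|/M_{\gamma\alpha}$, where
$$M_{\gamma\alpha}=\sup|z^\gamma\xi^\alpha|e^{-\varphi_{k,\delta}}
=\prod_j\Big(\frac{\gamma_j}{ek}\Big)^{\gamma_j}
\prod_i\Big(\frac{s_i\alpha_i}{e\delta}\Big)^{s_i\alpha_i}.$$
The coefficients of $\cL\phi$ are
$\int z^\gamma e^{\langle A\alpha,z\rangle}\phi$. Hence $\cL$ maps
$S_\epsilon$ continuously to $F_\epsilon$. By Cauchy's inequalities,
evaluation on $e^{-\langle\beta,z\rangle+\langle x,\xi\rangle}$ identifies the
dual of $F_\epsilon$ with $E_n$. The transpose of $D_i$ is multiplication by
$u_i=\xi_i-e^{\langle a_i,z\rangle}$. The transpose of $\cL$ is the
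restriction $E_n\to E_0\subset S'_\epsilon$. By (D), the next two steps finish
the proof.

\emph{Step 2. The sequence $u_n,\dots,u_1$ is regular on $E_n$, with quotient
$E_0$.} We show that
$$0\to E_m\xrightarrow{u_m}E_m\to E_{m-1}\to0$$
is exact. On $|u_m|\le1$ the weights $\varphi^m_{k,\delta}$ and
$\varphi^{m-1}_{k,\delta}$ differ by a bounded amount. So, by the maximum
principle in $\xi_m$, an element of $E_m$ that vanishes on $u_m=0$ is divisible
by $u_m$ in $E_m$. Now let $g\in E_{m-1}$, and let $\chi$ be a smooth function
supported in the unit disc and equal to $1$ near $0$. The closed form
$\theta=g\,u_m^{-1}\bar\partial(\chi(u_m))$ is $O(e^\varphi)$ for some weight
$\varphi$. Solve $\bar\partial v=\theta$ by (H). Then $\chi(u_m)g-u_mv$ lies in
$E_m$ and restricts to $g$.

\emph{Step 3. The $\bar\partial$-complex with coefficients in $S'_\epsilon$
resolves $E_0$.} Let $\theta$ be a closed $(0,q)$-current with such
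coefficients. Let $\vartheta$ be the formal adjoint of $\bar\partial$. The
operator $\Box=\bar\partial\vartheta+\vartheta\bar\partial$ is a multiple of
the Laplacian. Cut off its fundamental solution in a small ball. This gives a
distribution $\eta$ with $\Box\eta=\delta_0-\psi$, where $\psi$ is a test
function. Then
$$\theta=\psi*\theta+\bar\partial\vartheta(\eta*\theta).$$
If the ball is small enough, $\eta*\theta$ has coefficients in $S'_\epsilon$,
and the smooth closed form $\psi*\theta$ is $O(e^\varphi)$ for some weight
$\varphi$. For $q=0$ this shows $\theta\in E_0$. For $q\ge1$ we apply (H) to
$\psi*\theta$.
\end{proof}

\begin{remark}
For $s<\infty$, the complex $\cS(s)$ of $A$ is the complex $\cS(1)$ of
$A_s=(a_1\cdots a_{n-1}\ a_n/s)$. Therefore
$\Sol(A;\cF(s))\simeq\Sol(A_s;\cF(1))$. Thus non-integer exponents arise
naturally even when $A$ is an integer matrix.
\end{remark}

\subsection{Localization along cones}

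An \emph{open cone} is either $V$ or a set $\{g>0\}$, where $g$ is a maximum of
finitely many minima of finitely many real linear forms. Put
$\cC[V]=\cS(\infty)$. For $U=\{g>0\}$, let $\cC[U]$ be the complex of sheaves
on $Y$ with stalks
$$\cC[U]_p=\varinjlim_{R\to\infty}
\big\{(p,\infty)\text{-small forms on }\{g>R\}\big\}.$$
If $\{g>0\}\subset\{g'>0\}$, then $\max(g,0)\le C\max(g',0)$. To see this,
check it on the generators of a fan on which both sides are linear. So $\cC[U]$
depends only on $U$, and there are restriction maps.

Since $g$ is Lipschitz, there are cutoff functions with bounded derivatives
that equal $1$ on $\{g>R+2\}$ and $0$ on $\{g<R+1\}$. Hence the restriction
maps are surjective, and the Mayer--Vietoris sequence of two open cones is
exact.

For open cones $U'\subset U$ and $S=U\setminus U'$, put
$\cC[S]=\ker(\cC[U]\to\cC[U'])$. By Mayer--Vietoris this depends only on $S$.
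If $S'$ is the intersection of $S$ with an open cone, we have an exact sequence
\begin{equation}\label{cut}
0\to\cC[S\setminus S']\to\cC[S]\to\cC[S']\to0 .
\end{equation}
The Mayer--Vietoris sequence is also exact for two such subsets of $S$.

For $v\in V$ we shall use the operator
\begin{equation}\label{hom}
H_v\omega(z)=-\int_0^\infty(\iota_v\omega)(z+tv)\,dt .
\end{equation}
It satisfies $dH_v+H_vd=1$ on forms that decay rapidly in the direction $v$.
Put $U(s)=\{\ell_n>sh\}$ and $U(\infty)=\emptyset$.

\begin{lemma}\label{support}
The inclusion $\cC[V\setminus U(s)]\subset\cS(s)$ is a quasi-isomorphism. Hence
$\Irr^{(s,s']}_Y(A)\simeq\cC[U(s)\setminus U(s')][d]$.
\end{lemma}

\begin{proof}
We may assume $U(s)\ne\emptyset$. The subcomplex consists of the forms that
vanish on $W_R=\{\ell_n-sh>R\}$ for some $R$. On $W_R$ we have $h_s=\ell_n/s$
and $|f_p|\le Ce^{-R/s}e^{\ell_n/s}$. So the quotient is the direct limit over
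$R$ of the spaces of forms on $W_R$ whose derivatives are
$O(\exp(-\epsilon e^{\ell_n/s}-k|z|))$, for some $\epsilon>0$ and all $k$.

Take $v\in U(s)$. Since $\ell_n-sh$ is superadditive, $W_R$ is stable under
$z\mapsto z+tv$ for $t\ge0$. On $W_R$ we have $\ell_n(z+tv)\ge t\ell_n(v)$, and
so $|z|+t\le C|z+tv|$. Also $\ell_n$ increases in the direction $v$. Thus $H_v$
preserves the estimates and contracts the quotient. The last assertion follows
from Proposition \ref{laplace} and \eqref{cut}.
\end{proof}

For a set of indices $\sigma$, define $\cC_\sigma[S]$ like $\cC[S]$, using only
the columns $a_i$ with $i\in\sigma\setminus\{0\}$ in $f_p$ and in $h$. In
particular $\cC_{\{0\}}$ uses no column.

\begin{lemma}\label{local}
If $\sigma$ is a face and $S\subset N_\sigma$, then $\cC[S]=\cC_\sigma[S]$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\sigma=\{0,\dots,n-1\}$. Otherwise $N_\sigma$
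lies in $\{g>0\}$, where $g=\max_{i\in\sigma}\ell_i-\max_{i\notin\sigma}\ell_i$
and the indices range over $0,\dots,n-1$. On $\{g>R\}$ the two versions of $h$
agree, and the two versions of $f_p$ differ by at most $Ce^{-R}e^h$. For large
$R$ this is absorbed by halving $\epsilon$.
\end{proof}

\begin{lemma}\label{ray}
Let $Q$ be a nonempty relatively open convex polyhedral cone, with real span
$\Lambda$.
\begin{enumerate}
\item[i)] If $v\in K_\sigma\cap\overline Q$ and $-v\notin\overline Q$, then
$\cC_\sigma[Q]$ is acyclic.
\item[ii)] Suppose that $K_\sigma\subset\Lambda$ and that
$K_\sigma\cap\overline Q$ is a linear subspace of real codimension $c$ in
$K_\sigma$. Then $\cC_\sigma[Q]\simeq\cC_\sigma[Q+K_\sigma][c]$. These
isomorphisms commute with restriction to an open convex polyhedral subcone
$Q'\subset Q$ such that $K_\sigma\cap\overline{Q'}=K_\sigma\cap\overline Q$.
\end{enumerate}
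\end{lemma}

\begin{proof}
i) Write $Q=\Lambda\cap\{\min_jg_j>0\}$ with $g_j$ linear. An element of
$\cC_\sigma[Q]$ is a form on $\{\min_jg_j>R\}$ supported at bounded distance
from $\Lambda$. All $g_j(v)$ are nonnegative and one is positive. So the domain
is stable under $z\mapsto z+tv$ for $t\ge0$, and $|z|+t\le C|z+tv|$ on it.
These translations preserve the distance to $\Lambda$ and the functions
$e^{\langle a_i,z\rangle}$, $i\in\sigma$. Hence $H_v$ contracts the complex.

ii) If $c=0$, then $Q+K_\sigma=Q$. Otherwise choose
$v\in K_\sigma\setminus\overline Q$. Then $-v\notin\overline Q$ as well. Put
$Q^\pm=Q\pm\RR_{\ge0}v$. The closure of $Q^\pm$ contains $\pm v$ but not
$\mp v$, so $\cC_\sigma[Q^\pm]$ is acyclic by i). By convexity
$Q^+\cap Q^-=Q$, and $Q^+\cup Q^-=Q+\RR v$. Mayer--Vietoris gives
$\cC_\sigma[Q]\simeq\cC_\sigma[Q+\RR v][1]$, and we conclude by induction on
$c$. The same vectors $v$ serve for $Q'$.
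\end{proof}

\begin{lemma}\label{const}
Let $S_0$ be a real subspace on which $\ell_i=0$ for all $i\in\sigma$. Then
$\cC_\sigma[S_0]\simeq\CC_Y[-2d]$. A generator is $\phi\,d\mathrm{vol}$, where
$\phi$ is a radial test function of integral $1$.
\end{lemma}

\begin{proof}
At bounded distance from $S_0$, the functions $f_p$ and $h$ formed with
$\sigma$ are bounded. So $\cC_\sigma[S_0]=\cC_{\{0\}}[S_0]$. A hyperplane of
$S_0$ cuts off two open half-spaces, which are acyclic by Lemma \ref{ray} i).
By \eqref{cut} and induction we reduce to $S_0=\{0\}$. In that case we have the
de Rham complex with compact supports.
\end{proof}

By the mean value property, this $\phi$ satisfies $\cL\phi=\exp(\sum x_i)$.

\section{The case of a complex matrix}\label{s4}

From now on $A$ has rank $d$.

\begin{theorem}\label{slopes}
Let $A$ be a complex matrix and $1\le s<s'\le\infty$. The map
$\Irr^{(s)}_Y(A)\to\Irr^{(s')}_Y(A)$ is a quasi-isomorphism if and only if
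$(s,s']\cap\Sigma(A)=\emptyset$. In particular, the set of slopes is
$\Sigma(A)$.
\end{theorem}

The ``if'' part rests on the filtration of Proposition \ref{filtration}. For
the ``only if'' part we construct a cohomology class and detect it by
intersection numbers. We first record what the theorem says for one row.

\begin{corollary}
Let $d=1$ and $\gamma=\inf\{t>0:a_n\in t\Delta\}\in[0,\infty]$. If all the
$a_i$ lie on a real line through $0$, the set of slopes is
$\{\gamma\}\cap(1,\infty)$. Otherwise, provided $\Delta\neq\{0\}$, it is
$(1,\gamma]\cap\RR$.
\end{corollary}

\begin{proof}
Here $\Sigma(A)=\ell_n(\{h=1\})\cap(1,\infty)$, and the first case is
immediate. If $\Delta$ is a segment and $a_n$ is not on its line, then
$\gamma=\infty$ and $\ell_n$ maps $\{h=1\}$ onto $\RR$. If $\Delta$ has
dimension $2$, then $\{h=1\}$ is connected, and its convex hull is the polar
set $\{h\le1\}$. So $\ell_n(\{h=1\})$ is a closed interval that contains $0$
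and has supremum $\gamma$.
\end{proof}

For example, $(1\ \ \sqrt2)$ has the single slope $\sqrt2$, while the slopes of
$(1\ \ \ii\ \ 2+2\ii)$ fill the interval $(1,4]$.

\subsection{Reduction to the faces}

Put $Q_\sigma(s)=N_\sigma\cap U(s)$ and $V_0=\{\ell_1=\dots=\ell_n=0\}$. Let
$c_\sigma$ be the real codimension of $K_\sigma\cap V_0$ in $K_\sigma$.

\begin{proposition}\label{filtration}
The complex $\Irr^{(s,s']}_Y(A)$ is isomorphic, in the derived category, to a
complex with a finite filtration whose graded pieces $\cG_\sigma$ are indexed
by the faces. If $\sigma$ is not admissible, $\cG_\sigma$ is acyclic. If
$\sigma$ is admissible, then
$$\cG_\sigma\simeq\cC_\sigma\big[(Q_\sigma(s)+K_\sigma)\setminus
(Q_\sigma(s')+K_\sigma)\big][d+c_\sigma].$$
\end{proposition}

\begin{proof}
List the faces by decreasing cardinality. The union of the cones $N_\sigma$ in
an initial segment is closed. So Lemmas \ref{support} and \ref{local}, with
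\eqref{cut}, give a filtration with pieces
$$\cG_\sigma=\ker\big(\cC_\sigma[Q_\sigma(s)]\to
\cC_\sigma[Q_\sigma(s')]\big)[d].$$
Suppose that $Q=Q_\sigma(t)$ is nonempty. Its span is that of $N_\sigma$, which
contains $K_\sigma$. Its closure is $\overline{N_\sigma}\cap\{\ell_n\ge th\}$.
Hence
$$K_\sigma\cap\overline Q=\{v\in K_\sigma:\ \ell_i(v)\le0\ \ (i<n),\ \
\ell_n(v)\ge0\},$$
independently of $t$. By Stiemke's theorem of the alternative, this cone lies
in $V_0$ exactly when $\ell_n=\sum_{i<n}b_i\ell_i$ on $K_\sigma$ for some
$b_i>0$. Since $K_\sigma$ is a complex subspace, this condition is \eqref{adm}.
We apply Lemma \ref{ray} i) if $\sigma$ is not admissible, and Lemma \ref{ray}
ii) if it is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}, ``if'' part]
Assume $(s,s']\cap\Sigma(A)=\emptyset$. Let $\sigma$ be admissible and
$z\in Q_\sigma(s)$. It is enough to show that $z\in Q_\sigma(s')+K_\sigma$.

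Consider the polyhedron $(z+K_\sigma)\cap\overline{N_\sigma}$. It is defined in
$z+K_\sigma$ by the inequalities $\ell_i\le h(z)$, $i<n$. By \eqref{adm},
$\ell_n$ is bounded above on it. So $\ell_n$ attains its maximum at a point
$z'$ of a minimal face. A vector of $K_\sigma$ killed by the $\ell_i$,
$i\in I(z')$, is then killed by all $\ell_i$ with $i<n$. By \eqref{adm} it is
killed by $\ell_n$ too. Thus the complex subspace $K_{I(z')}$ lies in $V_0$. It
is therefore killed by all the $a_i$, and so it is zero. Hence $I(z')$ is
spanning. Moreover $\ell_n(z')>s\,h(z')$.

We claim that $s'<\infty$ and $z'\in U(s')$. If $h(z')>0$, this holds because
$\ell_n(z')/h(z')$ lies in $\Sigma(A)$ and exceeds $s$. If $h(z')=0$, it is
enough to show that $\Sigma(A)$ is unbounded. Take $w_0$ in a minimal face of
the polyhedron $\{\ell_i\le1,\ i\in I(z')\}$. The constraints active at $w_0$
span the same real space as all the constraints, so the corresponding $a_i$
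span $\CC^d$. For large $t$, the point $w=w_0+tz'$ has $h(w)=1$ and $I(w)$
spanning, and $\ell_n(w)\to\infty$. This proves the claim.

The points of the segment $[z,z')$ near $z'$ now lie in $Q_\sigma(s')$. They
differ from $z$ by elements of $K_\sigma$.
\end{proof}

\subsection{Existence of the slopes}

\begin{proof}[Proof of Theorem \ref{slopes}, ``only if'' part]
Let $w$ satisfy $h(w)=1$ and $s<\ell_n(w)\le s'$, with $I(w)$ spanning. After
renumbering and changing coordinates, $a_1,\dots,a_d$ is the standard basis and
$\Re w=\one=(1,\dots,1)$. Then $h_{s'}(w)=1<h_s(w)$, and
$$h_s(w+t\one)\ge h_{s'}(w+t\one)\ge1+t\qquad(t\ge0).$$
Choose $p$ so that $f:=f_p=-\sum_{j\le d}e^{z_j}$. Suppose that
$\cS(s)_p\to\cS(s')_p$ is a quasi-isomorphism. Then every $\omega\in\cS(s')_p$
with $d\omega\in\cS(s)_p$ can be written
\begin{equation}\label{dec}
\omega=\omega_1+d\eta,\qquad\omega_1\in\cS(s)_p,\quad\eta\in\cS(s')_p.
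\end{equation}
We shall contradict this.

\emph{Step 1. Two cycles.} Let $\gamma_-$ be the polygonal path in $\CC$ with
successive vertices $\rho$, $-\rho$, $-\rho+2\pi\ii$, $\rho+2\pi\ii$. Let
$\gamma_+=\gamma_-+\pi\ii-1$. These paths meet once, transversally. So the
$d$-chains $B_\pm=\gamma_\pm^d$ have intersection number $\pm1$. Fix $\rho$ so
large that
\begin{equation}\label{ineq}
\pm\Re f>-1\ \text{ on }B_\pm,\qquad\pm\Re f>4\ \text{ on }\partial B_\pm .
\end{equation}
Let $G_\pm(\tau)$ be $B_\pm$ together with the collar
$\partial B_\pm+[0,\tau]\one$, oriented so that its boundary is
$\partial B_\pm+\tau\one$. Then $G_\pm=G_\pm(\infty)$ is a locally finite
cycle. We have $f(z+t\one)=e^tf(z)$. So by \eqref{ineq} neither collar meets
the other cycle.

For a chain $C$, let $\Theta(C)$ be the smooth form obtained by convolving its
current of integration with a fixed mollifier. We take the radius of the
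mollifier to be small, and in particular so small that \eqref{ineq} persists on
the corresponding neighbourhoods. Then $d\Theta(C)=\pm\Theta(\partial C)$, and
\begin{equation}\label{one}
\int_{G_+}\Theta(G_-(\tau))=\pm1\qquad(0\le\tau\le\infty).
\end{equation}
For the chains used below, each derivative of $\Theta(C)$ is bounded uniformly.

\emph{Step 2. Translates.} Let $m$ run through the positive multiples of a
large integer, and put $r_m=e^m$. Choose $z_m\in m\one+2\pi\ii\ZZ^d$ with
$z_m=mw+O(1)$, taking $z_m=m\one$ if $w=\one$. Then $f(z_m+z)=r_mf(z)$. If
$w\ne\one$, the imaginary parts of the $z_m$ are far apart. In that case the
translated chains and forms attached to different $m$ have disjoint supports.

Each point of $z_m+G_\pm$, or of the support of $\Theta(z_m+G_\pm)$, has the
form $z=mw+t\one+O(1)$, where $t\ge0$ is the collar parameter. At such a point
\begin{equation}\label{est}
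\pm\Re f\ge r_m(e^t-2).
\end{equation}
Small forms decay exponentially wherever $\Re f$ is bounded below. This
justifies Stokes' formula on $z_m+G_+$. For any $\eta\in\cS(s')_p$ and
$\omega_1\in\cS(s)_p$ of the appropriate degrees we get
\begin{equation}\label{pair}
\int_{z_m+G_+}d\eta=0,\qquad\int_{z_m+G_+}\eta=O(e^{r_m}),\qquad
\int_{z_m+G_+}\omega_1=O(e^{-3r_m}).
\end{equation}
For the last bound, note that $\Re f\ge3r_m$ when $e^t\ge5$. When $e^t\le5$ we
have $\Re f\ge-r_m$. We also have $\epsilon e^{h_s}\ge4r_m$ there for large
$m$, because $h_s(w)>1$.

\emph{Step 3. First case.} Suppose that $h_{s'}(\one)=1$, and put $t_0=\infty$;
or suppose that $h_s(w+t_0\one)=1+t_0$ for some finite $t_0>0$. By convexity,
$h_{s'}(w+t\one)=1+t$ for all real $t\in[0,t_0]$.

If $w\ne\one$, put
$$\omega=\sum_me^{-2r_m}\,\Theta\big(z_m+G_-(mt_0)\big).$$
On the support of the $m$-th term we have $e^{h_{s'}}\le Cr_me^t$ and
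$|z|\le C(m+t)$. By \eqref{est}, we also have
$|\partial^\alpha\omega|e^{\Re f}\le C_\alpha\exp(-r_me^t)$ there. So $\omega$
is $(p,s')$-small. If $t_0=\infty$, then $d\omega=0$. Otherwise $d\omega$ is
supported near the ends $t=mt_0$, where $e^{h_s}\le Cr_me^t$. In both cases
$d\omega\in\cS(s)_p$. By \eqref{one}, $\int_{z_m+G_+}\omega=\pm e^{-2r_m}$.
This contradicts \eqref{dec} and \eqref{pair}.

If $w=\one$, take $\omega=\Theta(G_-)$. It is closed, and it is $(p,s')$-small
by the same estimate with $m=0$. On the chain $G_++[0,m]\one$ the function
$\Re f$ is bounded below. Stokes' formula gives
$\int_{z_m+G_+}\omega=\int_{G_+}\omega=\pm1$, which is again a contradiction.

\emph{Step 4. Second case.} Otherwise $h_{s'}(\one)>1$, and so $w\ne\one$. The
piecewise linear function $h_s(w+t\one)-1-t$ is positive on $[0,\infty)$, hence
at least some $c>0$. Put
$$\omega=\sum_me^{3r_m}\,\Theta(z_m+\partial B_-).$$
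On the support of the $m$-th term, $\Re f<-4r_m$ and $z=mw+O(1)$. So $\omega$
is a closed $(p,s')$-small form.

Consider the $(d+1)$-chain $G'=G_++[0,2\pi]\,\ii\one$. Its boundary is the
difference of $G_+$ and $G_++2\pi\ii\one$, and the latter misses $B_-$. Stokes'
formula for $\Theta(B_-)$ and \eqref{one} give
$\int_{z_m+G'}\omega=\pm e^{3r_m}$.

On $z_m+G'$ we have $|f|\le Cr_me^t$ and $e^{h_s}\ge C^{-1}r_m^{1+c}e^t$. So
$\int_{z_m+G'}\omega_1=O(1)$ as $m\to\infty$. Since $h_{s'}(\one)>1$, for fixed
$m$ the ratio $e^{h_{s'}}/e^t$ tends to infinity along $z_m+G'$. Thus $\eta$
and $d\eta$ decay exponentially there, and Stokes' formula applies. The second
bound in \eqref{pair} holds for both boundary components, so
$\int_{z_m+G'}d\eta=O(e^{r_m})$. This contradicts \eqref{dec}.
\end{proof}

\section{The case of a real matrix}\label{s5}

Let $A$ be real and let $\sigma$ be a face with $0\notin\sigma$. Put
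$d_\sigma=\dim\CC\sigma$. Let $A_\sigma$ be the family $(a_i)_{i\in\sigma}$,
viewed as a matrix with $d_\sigma$ rows by choosing a basis of $\CC\sigma$. Its
columns lie on an affine hyperplane that misses $0$. The element
$\exp(\sum_{i\in\sigma}x_i)\,\kappa_1\wedge\dots\wedge\kappa_{d_\sigma}$ is a
cocycle of $\Sol(A_\sigma;\cF_{\CC^\sigma})$. We define the \emph{reduced
solution complex} as the cone of this cocycle:
$$\rSol(A_\sigma)=\operatorname{Cone}\big(\CC[-d_\sigma]\to
\Sol(A_\sigma;\cF_{\CC^\sigma})\big).$$
It involves only holomorphic functions. Let $\pi_\sigma:Y\to\CC^\sigma$ be the
coordinate projection. If $\sigma$ is admissible, put
$$s_\sigma=\max\{\ell_n(w):\ w\in\overline{N_\sigma},\ h(w)=1\}.$$
This is finite by \eqref{adm}, where the coefficients may be taken real. If
$\sigma$ is spanning, then $s_\sigma$ is the value at $a_n$ of the linear form
that equals $1$ on $\sigma$. Let $\Phi(s,s')$ be the set of admissible faces
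$\sigma$ with $0\notin\sigma$ and $s<s_\sigma\le s'$.

\begin{theorem}\label{real}
Let $A$ be a real matrix and $1\le s<s'\le\infty$.
\begin{enumerate}
\item[i)] The slopes are the numbers $s_\sigma>1$, where $\sigma$ is a spanning
face and $0\notin\sigma$. There are finitely many.
\item[ii)] In the derived category, $\Irr_Y^{(s,s']}(A)$ is an iterated
extension of the complexes $\pi_\sigma^{-1}\rSol(A_\sigma)$,
$\sigma\in\Phi(s,s')$, each occurring once.
\item[iii)] The stalk of $\Irr_Y^{(s,s']}(A)$ at $p$ is acyclic if
$\pi_\sigma(p)=0$ for all $\sigma\in\Phi(s,s')$.
\item[iv)] $\cH^i\big(\Irr_Y^{(s,s']}(A)\big)=0$ for $i\ge d$.
\end{enumerate}
\end{theorem}

Taking $s=1$ describes $\Irr_Y^{(s')}(A)$. The proof uses Proposition
\ref{filtration} and the next lemma. For a face $\sigma$ with $0\notin\sigma$,
let $\Lambda_\sigma$ be the real subspace on which all $\ell_i$, $i\in\sigma$,
agree. Put $\lambda=\ell_{i_0}$ for some $i_0\in\sigma$, and
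$\Lambda_\sigma^+=\Lambda_\sigma\cap\{\lambda>0\}$.

\begin{lemma}\label{face}
We have $\cC_\sigma[\Lambda^+_\sigma][2d-d_\sigma]\simeq
\pi_\sigma^{-1}\rSol(A_\sigma)$. This complex has acyclic stalks where
$\pi_\sigma(p)=0$, and it has no cohomology in degrees $\ge d$.
\end{lemma}

\begin{proof}
In this proof $f_p$, $h$ and the cones $N$ are formed with the columns in
$\sigma$ only. Fix a real vector $w$ with $\langle a_i,w\rangle=1$ for all
$i\in\sigma$.

Choose coordinates with $\CC\sigma=\{\beta_j=0,\ j>d_\sigma\}$. Then
$L_j=-\beta_j$ for $j>d_\sigma$, and these operators form a regular sequence.
So Proposition \ref{laplace} gives
$$\cC_\sigma[V][2d-d_\sigma]\simeq
\pi_\sigma^{-1}\Sol(A_\sigma;\cF_{\CC^\sigma}).$$
Two of the cones $N$ are $\Lambda_\sigma^+$ and
$S_0=\{\ell_i=0,\ i\in\sigma\}$, and their union is closed. Let $z$ lie in any
other cone $N$, and put $v=\Re z-h(z)w$. For $i\in\sigma$ we have
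$\langle a_i,v\rangle=\ell_i(z)-h(z)$. This is zero for $i\in I(z)$ and
negative for the remaining $i$, of which there is at least one. Thus
$v\in K_{I(z)}\cap\overline N$ and $-v\notin\overline N$. By Lemmas \ref{local}
and \ref{ray} i), $\cC_\sigma[N]$ is acyclic. We obtain a distinguished
triangle
$$\cC_\sigma[S_0]\to\cC_\sigma[V]\to\cC_\sigma[\Lambda_\sigma^+]\to .$$
Lemma \ref{const} and the formula following it identify the first map with the
cocycle that defines $\rSol$. This proves the first assertion.

If $\pi_\sigma(p)=0$, then $f_p=0$. Translation by $w$ preserves
$\Lambda_\sigma$ and increases $\lambda$ and $h$. So $H_w$ contracts
$\cC_\sigma[\Lambda^+_\sigma]_p$.

The complex lives in degrees $\le d_\sigma$. It remains to show that, when
$d_\sigma=d$, every $2d$-form $\omega\in\cC_\sigma[\Lambda_\sigma^+]_p$ is
exact. Here $\Lambda_\sigma=\RR w+\ii\RR^d$. At bounded distance from
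$\Lambda^+_\sigma$, the functions $e^h$ and $e^\lambda$ are comparable. There
the function $q=e^{-\lambda}\Re f_p$ has bounded derivatives, and it is
invariant under translation along $w$. The derivatives of $\omega$ are
$O(\exp(-(q+4\delta)e^\lambda-k|z|))$ for some $\delta>0$ and all $k$. Using a
cutoff in $q$, write $\omega=\omega_++\omega_-$, with $q\ge-3\delta$ on the
support of $\omega_+$ and $q\le-2\delta$ on that of $\omega_-$.

For $\omega_+$, the function $(q+4\delta)e^\lambda$ increases along $w$. So
$H_w\omega_+$ is a small primitive. For $\omega_-$, we may cut off so that it
vanishes for $\lambda\le R$, where $R>0$. Then $H_{-w}\omega_-$ is a primitive.
The function $(q+2\delta)e^\lambda$ is nondecreasing along $-w$. Hence the
derivatives of this primitive are
$O(\lambda\exp(-(q+2\delta)e^\lambda-k|\Im z|))$. Since $|\Re z|=O(\lambda)$ on
the support, the primitive is small.
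\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Part i) is Theorem \ref{slopes} for real $A$.

Let $\sigma$ be admissible. If $0\in\sigma$, then \eqref{adm} gives
$\ell_n\le0$ on $N_\sigma$, so every $Q_\sigma(t)$ is empty. If
$0\notin\sigma$, then $Q_\sigma(t)$ is nonempty exactly when $t<s_\sigma$. In
that case it is a subcone of $\Lambda_\sigma^+$ that is invariant under
$\ii\RR^d$. The space $K_\sigma+\ii\RR^d$ is the hyperplane $\lambda=0$ of
$\Lambda_\sigma$. Therefore $Q_\sigma(t)+K_\sigma=\Lambda_\sigma^+$. Also
$V_0=\ii\RR^d$, so $c_\sigma=d-d_\sigma$.

By Proposition \ref{filtration}, $\cG_\sigma$ is acyclic unless
$\sigma\in\Phi(s,s')$, and in that case it is
$\cC_\sigma[\Lambda_\sigma^+][2d-d_\sigma]$. Parts ii), iii) and iv) now follow
from Lemma \ref{face}.
\end{proof}

\section{The case of a monomial curve}\label{s6}

Let $A=(a_1\cdots a_n)$ be a real row matrix with $0<a_1<\dots<a_n$. Put
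$a=a_{n-1}$ and $Z=(x_{n-1}=0)$. Let $\cP$ be the space of entire functions of
$\beta$ with period $a$. Near $p\in Y\setminus Z$, fix a branch of
$\log(-x_{n-1})$. For $P\in\cP$ define
\begin{align*}
g_P(\beta,y)&=P(\beta)\,\Gamma(-\beta/a)\,(-y)^{\beta/a}
-P(0)\sum_{j\ge0}\frac{y^j}{j!\,(j-\beta/a)},\\
\Psi_P(\beta,x)&=\sum_{k_i\in\NN,\ i\ne n-1}
g_P\Big(\beta-\sum_{i\ne n-1}k_ia_i,\ x_{n-1}\Big)
\prod_{i\ne n-1}\frac{x_i^{k_i}}{k_i!}.
\end{align*}
The poles at $\beta\in a\NN$ cancel, so $g_P$ is entire in $\beta$. When
$P(0)=0$, the series $\Psi_P$ is a GG-series in the sense of \cite{GG}.

\begin{theorem}\label{curve}
For real exponents $0<a_1<\dots<a_n$ the following hold.
\begin{enumerate}
\item[i)] $\Irr_Y^{(s)}(A)$ is acyclic for $1\le s<a_n/a_{n-1}$.
\item[ii)] Its stalks on $Y\cap Z$ are acyclic for all $s$.
\item[iii)] For $s\ge a_n/a_{n-1}$ and $p\in Y\setminus Z$, the map sending $P$
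to the class of $\Psi_P$ is an isomorphism
$\cP\to\cH^0(\Irr_Y^{(s)}(A))_p$. The monodromy around $Z$ is multiplication by
$e^{2\pi\ii\beta/a_{n-1}}$.
\item[iv)] $\cH^i(\Irr_Y^{(s)}(A))=0$ for $i\ge1$ and all $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
The only face not containing $0$ is $\sigma=\{n-1\}$, and $s_\sigma=a_n/a$. So
Theorem \ref{real} gives i), ii) and iv). It also shows that the complex is
pulled back from the $x_{n-1}$-line.

Let $\beta$ lie in a compact set, let $y$ be near $p_{n-1}$ and let $c\ge0$.
Since $P$ is bounded on horizontal strips, we have
$$|g_P(\beta-c,y)|\le C_1C_0^c\,\Gamma(1+c/a),$$
with $C_0$ independent of the compact set. By Stirling's formula,
$\Gamma(1+\sum k_ia_i/a)\le C^{|k|+1}\prod k_i!^{\,a_i/a}$. So $\Psi_P$ is
entire in $x_1,\dots,x_{n-2}$, and it is a section of $\cF(a_n/a)$. A direct
computation gives
$$\partial_yg_P=g_P(\beta-a,y),\qquad(ay\partial_y-\beta)g_P=-aP(0)e^y.$$
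Hence $D_i\Psi_P=0$ for all $i$. A series killed by all the $D_i$ is determined
by its restriction to the $x_{n-1}$-axis. As $L_1$ commutes with the $D_i$, it
follows that $L_1\Psi_P=-aP(0)\exp(\sum x_i)$. Thus $\Psi_P$ defines a section
of $\cH^0(\Irr_Y^{(s)}(A))$ along the whole fibre $x_{n-1}=p_{n-1}$. It is
enough to prove iii) when $p$ is on the axis.

We have $V\setminus U(1)=\{\Re z\le0\}$. The open half-plane $\{\Re z<0\}$ is
$N_{\{0\}}$, and it is acyclic by Lemmas \ref{local} and \ref{ray} i). By
Lemmas \ref{support} and \ref{const}, $\Sol(A;\cF(1))\simeq\CC_Y[-1]$, with
generator $\exp(\sum x_i)\kappa_1$. Consequently, reduction modulo $\cF(1)$
identifies
$$\big\{F\in\cF(s)_p:\ D_iF=0\text{ for all }i,\ \
L_1F\in\CC\exp(\textstyle\sum x_i)\big\}$$
with $\cH^0(\Irr_Y^{(s)}(A))_p$.

Let $F$ be in this space. After subtracting $\Psi_P$ for a constant $P$, we may
assume $L_1F=0$. The restriction of $F$ to the axis is then
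$c(\beta)(-y)^{\beta/a}$, with $c$ entire and
$c(\beta-a)=-(\beta/a)c(\beta)$. So $P=c(\beta)/\Gamma(-\beta/a)$ lies in $\cP$
and vanishes at $0$, and $F=\Psi_P$. Conversely, $\Psi_P=0$ forces $P(0)=0$ and
then $P=0$. The monodromy is read off from the formula for $g_P$.
\end{proof}

\subsection{Integer exponents}

Let $A$ now be an integer $d\times n$ matrix whose columns generate $\ZZ^d$ and
lie in an open half-space. A vector $\beta_0$ is \emph{nonresonant} if it lies
in no set $\ZZ^d+\CC\tau$, where $\tau$ is a facet of the cone $\RR_{\ge0}A$.
The functions $\mu_j=e^{2\pi\ii\beta_j}-e^{2\pi\ii\beta_{0j}}$ commute with all
our operators.

\begin{proposition}\label{special}
Assume that $\beta_0$ is nonresonant, or that $d=1$ and all $a_i>0$. For all
$p\in Y$ and all $s$, Mebkhout's irregularity complex satisfies
$$\Irr_Y^{(s)}(M_A(\beta_0))_p\simeq
\Kos\big(\mu_1,\dots,\mu_d;\ \Irr_Y^{(s)}(A)_p\big)[d].$$
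\end{proposition}

\begin{proof}
Let $W$ be the Weyl algebra. Make $\CC[x,t_1^{\pm1},\dots,t_d^{\pm1}]$ a
$W$-module by letting $\partial_i$ act as $\partial/\partial x_i+t^{a_i}$. Let
$\mathcal K$ be the Koszul complex on this module, in degrees $-d,\dots,0$, of
the operators $t_j\partial_{t_j}+\sum_ia_{ji}x_it^{a_i}-\beta_{0j}$.

Take a polydisc $\Pi$ centred at $p$. Let $\cO_s(\Pi)$ be the $W$-module of
series $F(x)$ with $\rho_s(F)$ holomorphic on $\Pi$. For $s=\infty$, take
series with coefficients holomorphic on $\Pi\cap Y$. Let $\cF_s(\Pi)$ be the
analogous space with the variable $\beta$. By Cartan's Theorem B, the $\mu_j$
form a regular sequence on $\cF_s(\Pi)$. The quotient is
$$\prod_{b\in\ZZ^d}\cO_s(\Pi)=\Hom_W\big(W[t^{\pm1}],\cO_s(\Pi)\big),$$
where $F$ corresponds to the map $t^b\mapsto F(\beta_0-b,\cdot)$.

Under this identification, $D_i$ is dual to right multiplication by
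$\partial_i-t^{a_i}$, and $\beta_j$ is dual to $\beta_{0j}-t_j\partial_{t_j}$.
The elements $\partial_i-t^{a_i}$ form a regular sequence on $W[t^{\pm1}]$,
with quotient $\CC[x,t^{\pm1}]$. So the Koszul complex of the $D_i$ and $L_j$
on this product computes $\RR\Hom_W(\mathcal K,\cO_s(\Pi))$. If $\mathcal K$
has finitely generated cohomology, we may pass to the limit over $\Pi$. The
right-hand side of the proposition is then $\RR\Hom_W(\mathcal K,\cQ_Y(s)_p)$.

For nonresonant $\beta_0$, the complex $\mathcal K$ is a resolution of
$M_A(\beta_0)$ \cite[Sections 2 and 3]{SW2}, and we are done.

Let $d=1$, with $\beta_0$ arbitrary. Consider the subcomplex of $\mathcal K$
spanned over $\CC[x]$ by the $t^b$, $b\in\NN A$. Its differential is injective,
as one sees from the top degree in $x$. Its cokernel is $M_A(\beta_0)$. The set
$\ZZ\setminus\NN A$ is bounded above. So the quotient complex has an exhaustive
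increasing filtration whose pieces are
$$\CC[x]\xrightarrow{\ b-\beta_0\ }\CC[x],\qquad b\in\ZZ\setminus\NN A.$$
At most one piece is not acyclic. Thus each cohomology module of the quotient
is $0$ or $\CC[x]$, and $\mathcal K$ has finitely generated cohomology.
Finally, $\RR\Hom_W(\CC[x],\cQ_Y(s)_p)=0$, because $\partial_n$ is bijective on
$\cQ_Y(s)_p$.
\end{proof}

\begin{corollary}[{\cite{FC}}]
Let $0<a_1<\dots<a_n$ be integers with greatest common divisor $1$, and let
$\beta_0\in\CC$. The stalk of $\Irr_Y^{(s)}(M_A(\beta_0))$ at $p$ is acyclic
unless $s\ge a_n/a_{n-1}$ and $p\notin Z$. In that case its cohomology is
concentrated in degree $0$ and has dimension $a_{n-1}$.
\end{corollary}

\begin{proof}
The isomorphism of Theorem \ref{curve} iii) commutes with $\mu=\mu_1$. Indeed,
$$\mu\Psi_P-\Psi_{\mu P}=-aP(0)\,(e^{2\pi\ii\beta}-1)
\sum_{u\in\NN^n}\frac{x^u}{u!\,(Au-\beta)}$$
is entire in $(\beta,x)$. In the coordinate $\zeta=e^{2\pi\ii\beta/a}$ we have
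$\cP=\cO(\CC^*)$ and $\mu=\zeta^a-e^{2\pi\ii\beta_0}$. Multiplication by $\mu$
is therefore injective, with cokernel of dimension $a$. Now apply Proposition
\ref{special}.
\end{proof}

\section*{Conclusions}

1) The slopes of the GG-system along a coordinate hyperplane are given by one
polyhedral formula, valid for every complex matrix (Theorem \ref{slopes}).
Rationality of the slopes fails for real exponents, and finiteness fails for
complex exponents.

2) For real matrices, the irregularity complex is built at every point from the
holomorphic solution complexes of faces (Theorem \ref{real}). For curves it is
completely explicit (Theorem \ref{curve}). The resulting proof of the theorem
of \cite{FC} uses neither perversity nor the Riemann--Hilbert correspondence.

3) Two limits should be noted. For non-real matrices the graded pieces are
described as complexes of forms (Proposition \ref{filtration}), and we have not
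identified them with solution complexes of faces. For integer matrices with
$d>1$, Proposition \ref{special} covers nonresonant parameters only, so it does
not contain the results of \cite{BF,Tan} on resonant ones.

\end{document}
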